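\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\size}{size}

\title{Equidissections of symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
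\subjclass[2020]{Primary 52B45; Secondary 52B15, 12J25, 20E42}
\keywords{Equidissections, Monsky's theorem, valuations, symmetry}

\begin{document}

\begin{abstract}
Suppose that a polytope in $\bbR^d$ is cut into $m$ simplices of equal volume. We prove that the order of its affine symmetry group divides $m\prod_p p^{\lfloor d/(p-1)\rfloor}$. We also determine the dimensions in which Monsky's theorem on centrally symmetric polygons remains true: central symmetry forces $m$ to be even if and only if $d$ is even. Finally, we extend Mead's theorem, that $d!$ divides $m$, from cubes to all polycubes. The proofs use valuations with values in abelian groups, and recover the volume from them by taking differences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Equidissections}
Let $d\geqslant 1$. A \emph{polytope} in $\bbR^d$ will mean a nonempty finite union of $d$-simplices, not necessarily convex or connected. A \emph{dissection} of a polytope $P$ is a finite set of $d$-simplices with disjoint interiors and union $P$. The simplices need not meet face to face. If they all have the same volume, we speak of an \emph{equidissection}. Throughout, $m$ denotes the number of simplices in an equidissection.

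Monsky proved that $m$ is even when $P$ is a square~\cite{Monsky70}. Mead proved that $d!$ divides $m$ when $P$ is a $d$-cube~\cite{Mead}, and Kasimatis proved that $N$ divides $m$ when $P$ is a regular $N$-gon with $N\geqslant 5$~\cite{Kasimatis}. Further examples are treated in~\cite{KasimatisStein}. The three polytopes just named are highly symmetric, but the proofs work with the coordinates of their vertices. Does symmetry alone force divisibility? We show that it does, up to a factor that depends only on the dimension. Put
\[
	T_d=\prod_{p\text{ prime}}p^{\lfloor d/(p-1)\rfloor},
\]
so that $T_1,\ldots,T_5$ are $2,12,24,720,1440$. These numbers are familiar as the denominators of the Todd polynomials.

\begin{theorema}
Let $P\subseteq\bbR^d$ be a polytope, and let $G$ be a finite group of affine transformations that preserve $P$. If $P$ has an equidissection into $m$ simplices, then the order of $G$ divides $T_d\,m$.
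\end{theorema}

For the square this says that $8$ divides $12m$, which is Monsky's theorem. For $N$ prime to $6$ it extends Kasimatis's theorem to every polygon with $N$-fold rotational symmetry. It also shows that $5\mid m$ for every polyhedron with icosahedral symmetry, that $8\mid m$ for the $24$-cell, and that $20\mid m$ for the $120$-cell and the $600$-cell.

The simplex and the cube show that any constant that could replace $T_d$ is divisible by $(d+1)!$ and by $2^d$. So $T_d$ is optimal for $d=1,2,3,5$, and in every dimension it has the optimal power of $2$ and the optimal set of prime factors. We do not know whether it is optimal in general.

\subsection*{Central symmetry and polycubes}
Since $T_d$ is even, Theorem~A says nothing about a group of order two. Here there is a well-known planar result. Stein conjectured, and Monsky proved in 1990, that $m$ is even for every centrally symmetric polygon~\cite{Monsky90}. Is the same true of centrally symmetric polytopes? We know of no answer in the literature for any $d\geqslant3$. The next theorem settles the question in every dimension.

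\begin{theoremb}\leavevmode
\begin{enumerate}
\item If $d$ is even, then every equidissection of a centrally symmetric polytope in $\bbR^d$ has an even number of simplices.
\item If $d$ is odd, then some centrally symmetric convex polytope in $\bbR^d$ has an equidissection into an odd number of simplices.
\end{enumerate}
\end{theoremb}

A second planar generalisation of the square is the polyomino. Stein proved that $m$ is even for polyominoes of odd area~\cite{Stein99}, and Praton removed the restriction on the area~\cite{Praton}. This result extends to all dimensions, with Mead's divisor.

\begin{theoremc}
Let $P\subseteq\bbR^d$ be a finite union of $d$-dimensional boxes with edges parallel to the coordinate axes. If $P$ has an equidissection into $m$ simplices, then $d!$ divides $m$.
\end{theoremc}

\subsection*{Valuations with values in abelian groups}
Our approach has parallels with Hepworth's work on groups of convex bodies~\cite{Hepworth}. He allows valuations to take values in topological abelian groups, factors all continuous ones through a single universal valuation, and follows Fr\'echet in recognising polynomials by their differences. We use none of his theorems, but the statement of Theorem~D below adapts his universal property to a $p$-adic setting, where the aim is to control denominators.

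A $p$-adic absolute value on a field of real numbers gives many colourings of space in $d+1$ colours. We index them by certain chains of lattices $C$, called \emph{chambers}. Counting the fully coloured simplices of a dissection with signs gives an integer $\deg_C(P)$, and together these integers form one valuation with values in a product of copies of $\bbZ$. Our main technical result says that this valuation is universal, in the following sense. The terms are defined in sections~\ref{section-valuations} and~\ref{section-universal}.

\begin{theoremd}
Let $K\subseteq\bbR$ be a field with a discrete $p$-adic absolute value. Let $\varphi$ be a continuous simple valuation over $K$ with values in a complete ultrametric abelian group $A$. Then there are elements $a_C\in A$ such that
\[
	\varphi(P)=\sum_C\deg_C(P)\,a_C
\]
for every polytope $P$ over $K$, the series being convergent.
\end{theoremd}

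There is much freedom in the choice of the $a_C$. When $\varphi$ is the volume and $G$ is a $p$-group, we choose them equivariantly, and so that they vanish on chambers with nontrivial stabiliser. The series then breaks into free orbits. The denominators that this choice introduces account for the factor $T_d$ in Theorem~A.

For Theorems~B and~C we regard a polytope as a difference operator of order $d$, whose value on a suitable polynomial is the volume. We then apply it to functions that are polynomial only on each $p$-adic ball.

\subsection*{Comparison with earlier work}
The strongest planar result that we know of is Krachun's recent proof~\cite{Krachun} of Stein's conjecture~\cite{Stein00}: $m$ is even for every polygon whose edge vectors in each direction sum to zero. Rudenko had proved the case of rational vertices~\cite{RudenkoGraphs}. These results concern parity in the plane. Theorem~A treats all primes and prime powers, and appears to be new even for $d=2$. The planar cases of Theorems~B and~C are known, by~\cite{Monsky90} and~\cite{Krachun} respectively.

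Our colourings are those of Monsky and Mead. Their degrees are studied for general dissections by Bekker and Netsvetaev~\cite{BN}, and Rudenko~\cite{RudenkoBalanced} uses the degrees of all area-preserving affine images of one planar colouring. The idea of sorting simplices by the $2$-adic lattice that their edges span appears in~\cite{RudenkoGraphs}. What we add is the reconstruction of the volume from all the degrees at once.

The chambers are those of a Bruhat--Tits building, although we need no theory of buildings. In that language, the degrees describe the passage from Steinberg modules to cycles on the building that goes back to Borel and Serre~\cite{BorelSerre}, and Theorem~D is close in spirit to the $p$-adic integration of Schneider and Teitelbaum~\cite{ST}. The vertex weights in section~\ref{section-differences} are those of Brion~\cite{Brion} and Lawrence~\cite{Lawrence}.

\subsection*{Outline of the paper}
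Section~\ref{section-valuations} collects background on simple valuations and absolute values. Section~\ref{section-universal} defines the degrees and proves Theorem~D, and section~\ref{section-symmetry} deduces Theorem~A. Section~\ref{section-differences} uses differences to prove Theorem~B(1) and Theorem~C. Section~\ref{section-odd} constructs the examples for Theorem~B(2).

\section{Simple valuations}\label{section-valuations}

This section sets up an algebraic description of simple valuations. The material is standard, and can be compared with Chapter~2 of~\cite{Dupont}.

For a set $X$, let $C_k(X)$ be the free abelian group on $X^{k+1}$, with the usual boundary map
\[
	\partial(x_0,\ldots,x_k)=\sum_i(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_k).
\]
If $X$ is nonempty then $C_\ast(X)$ is acyclic, since coning off to any point is a contraction. A tuple of points in an affine space is \emph{flat} if it is affinely dependent. For a tuple $x=(x_0,\ldots,x_d)$ in $\bbR^d$ we write
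\[
	\det x=\det(x_1-x_0,\ldots,x_d-x_0).
\]

\begin{definition}[Simple valuations]
Let $K$ be a subfield of $\bbR$, let $E=K^d$, and let $A$ be an abelian group. A \emph{simple valuation over $K$} with values in $A$ is a homomorphism $\varphi\colon C_d(E)\to A$ that vanishes on boundaries and on flat tuples.
\end{definition}

Let $\mathbf 1_x$ be the indicator function of the convex hull of $x$, multiplied by the sign of $\det x$. Extend this notation linearly to chains.

\begin{lemma}\label{lemma-chains}
Let $X\subseteq\bbR^d$ and $z\in C_d(X)$. If $\mathbf 1_z=0$ almost everywhere, then $z$ is the sum of a boundary in $C_\ast(X)$ and a combination of flat tuples.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may discard the flat tuples in $z$. Write $\partial z=\sum_H z_H$, where $z_H$ collects the faces that span the hyperplane $H$. For a suitable orientation of $H$, the function $\mathbf 1_{z_H}$ is almost everywhere on $H$ the jump of $\mathbf 1_z$ across $H$, and so it vanishes. By induction $z_H=\partial y_H+f_H$, where $y_H\in C_d(X\cap H)$ and $f_H$ is a combination of flat tuples. Let $c$ be the operation of coning off to a point of $X$, so that $\partial c+c\partial=1$ in positive degrees. Then
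\[
	z=\partial cz+\sum_H\bigl(y_H-\partial cy_H+cf_H\bigr),
\]
and both $y_H$ and $cf_H$ are combinations of flat tuples.
\end{proof}

A polytope is \emph{over $K$} if it has a dissection with vertices in $E$. Order the vertices of each simplex of such a dissection so that the determinant is positive, and let $\varphi(P)$ be the sum of the values of $\varphi$ on the resulting tuples. By Lemma~\ref{lemma-chains} this depends only on $P$. The lemma also shows that $\varphi$ is alternating.

\begin{example}[Volume]
The function $\det$ is a simple valuation with values in $K$, and $\det(P)=d!\vol(P)$.
\end{example}

\begin{example}[Colourings]\label{example-colouring}
Let $\ell\colon E\to\{0,\ldots,d\}$ be a function. Call a tuple $x$ \emph{rainbow} if $(\ell(x_0),\ldots,\ell(x_d))$ is a permutation of $(0,\ldots,d)$. Let $\varepsilon_\ell(x)$ be the sign of this permutation, or $0$ if $x$ is not rainbow. If $e_1,\ldots,e_d$ is the standard basis and $e_0=0$, then $\varepsilon_\ell(x)$ is the value of $\det$ on the tuple $(e_{\ell(x_0)},\ldots,e_{\ell(x_d)})$. So $\varepsilon_\ell$ vanishes on boundaries, and it is a simple valuation provided that no rainbow tuple is flat.
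\end{example}

Let $p$ be a prime. A \emph{$p$-adic absolute value} on $K$ is a non-archimedean absolute value with $|p|=1/p$. From now on $|\cdot|$ always has this meaning, and the order of a group $G$ is written $\#G$. Such an absolute value extends to any algebraic extension of $K$. It also extends to $K(\xi_1,\ldots,\xi_n)$ by the \emph{Gauss norm}, which assigns to a polynomial the largest absolute value of its coefficients. Finite extensions and Gauss norms preserve discreteness of the value group, so every finitely generated subfield of $\bbR$ has a discrete $p$-adic absolute value.

In sections~\ref{section-universal} to~\ref{section-differences}, $K$ is a subfield of $\bbR$ with such a discrete absolute value. We write $\cO=\{a\in K:|a|\leqslant1\}$, and we let $\varpi$ generate the maximal ideal of $\cO$.

\begin{definition}[Normalised equidissections]
An equidissection is \emph{normalised} if its simplices have volume $1/d!$ and their vertices lie in $E$. In this case $\det(P)=m$.
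\end{definition}

Given $p$, we can normalise any equidissection by rescaling it and then choosing a suitable finitely generated $K$. We may also require $K$ to contain any given finite set of real numbers.

\section{The universal valuation}\label{section-universal}

Here we define the degrees of a polytope and prove a refined form of Theorem~D.

\subsection{Chambers and degrees}
Let $W=K^{d+1}$, let $h\colon W\to K$ be the first coordinate, and identify $E$ with $h^{-1}(1)$. Then $\det x$ is the ordinary determinant of the vectors $x_0,\ldots,x_d\in W$, and affine transformations of $E$ become linear maps of $W$ that preserve $h$.

A \emph{lattice} in a $K$-vector space is the $\cO$-span of a basis. For a lattice $M$ in $W$, let $\size(M)$ be the absolute value of the determinant of a basis. Any $d+1$ vectors of $M$ have determinant at most $\size(M)$ in absolute value. We call $M$ \emph{admissible} if $h(M)=\cO$, and in that case $M\cap E$ is nonempty.

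\begin{definition}[Chambers]
A \emph{chamber} is a sequence $C=(M_0,\ldots,M_d)$ of admissible lattices with
\[
	\varpi M_d\subsetneq M_0\subsetneq\cdots\subsetneq M_d.
\]
A \emph{face} is a nonempty subsequence $\sigma$ of a chamber, and $M_\sigma$ denotes its largest member. The faces form a simplicial complex $\cB$, in which the vertices of each simplex are ordered by inclusion.

A chamber $C$ defines a colouring $\ell_C$ as follows. Given $v\in E$, let $\varpi^tv$ generate $Kv\cap M_d$, and let $\ell_C(v)$ be the least $j$ with $\varpi^tv\in M_j$. We write $\deg_C=\varepsilon_{\ell_C}$.
\end{definition}

Let us find the chambers for which a given tuple is rainbow. Let $\bbN=\{0,1,2,\ldots\}$, and let $\delta_0,\ldots,\delta_d$ be the standard basis of $\bbZ^{d+1}$. For $t\in\bbN^{d+1}$ and a permutation $s$ of $\{0,\ldots,d\}$, put
\[
	u_j(t,s)=t+\sum_{i>j}\delta_{s(i)},\qquad -1\leqslant j\leqslant d.
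\]
If $x\in E^{d+1}$ is not flat and $u\in\bbN^{d+1}$, let $M(u)$ be the lattice with basis $\varpi^{u_0}x_0,\ldots,\varpi^{u_d}x_d$. It is admissible exactly when some coordinate of $u$ is zero. So if $t_{s(0)}=0$ we obtain a chamber
\[
	C(t,s)=\bigl(M(u_0(t,s)),\ldots,M(u_d(t,s))\bigr).
\]
Distinct pairs $(t,s)$ give distinct chambers, and
\begin{equation}\label{eq-size}
	\size(M_{C(t,s)})=|\det x|\,|\varpi|^{t_0+\cdots+t_d}.
\end{equation}

\begin{lemma}\label{lemma-rainbow}
Each $\deg_C$ is a simple valuation. If $x$ is not flat, then $\deg_C(x)=\sgn(s)$ when $C=C(t,s)$, and $\deg_C(x)=0$ for all other chambers.
\end{lemma}

\begin{proof}
Suppose that $x$ is rainbow for $C$, say $\ell_C(x_{s(j)})=j$ for all $j$. Let $y_i=\varpi^{t_i}x_i$ generate $Kx_i\cap M_d$. The spaces $M_j/\varpi M_d$ form a complete flag in $M_d/\varpi M_d$, so the classes of $y_{s(0)},\ldots,y_{s(j)}$ are a basis of $M_j/\varpi M_d$. By Nakayama's lemma the $y_i$ are a basis of $M_d$. Hence $x$ is not flat, and the first claim follows from Example~\ref{example-colouring}. Admissibility of $M_d$ gives $t_i\geqslant0$ for all $i$. We have $M_j=M(u_j(t,s))$, and admissibility of $M_0$ gives $t_{s(0)}=0$. Thus $C=C(t,s)$. Conversely, the colouring of $C(t,s)$ gives $x_{s(j)}$ the colour $j$.
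\end{proof}

\begin{lemma}\label{lemma-cycle}
If $x$ is not flat, then the locally finite chain $\sum_C\deg_C(x)\,C$ in $\cB$ is a cycle.
\end{lemma}

\begin{proof}
Consider the locally finite chain
\[
	Z=\sum_{t\in\bbN^{d+1}}\sum_s\sgn(s)\,\bigl(u_{-1}(t,s),\ldots,u_d(t,s)\bigr),
\]
which is the standard triangulation of an orthant. In $\partial Z$, the faces that omit $u_j$ for some $0\leqslant j<d$ cancel in pairs, by exchanging $s(j)$ and $s(j+1)$.

Now put $t'=t+\delta_{s(d)}$ and $s'=(s(d),s(0),\ldots,s(d-1))$. Then $u_j(t',s')=u_{j-1}(t,s)$ for $0\leqslant j\leqslant d$, and $\sgn(s')=(-1)^d\sgn(s)$. So the last face of the simplex indexed by $(t,s)$ cancels the first face of the one indexed by $(t',s')$. The pairs $(t',s')$ that arise are exactly those with $t'_{s'(0)}\geqslant1$. Therefore
\[
	\partial Z=\sum_{t_{s(0)}=0}\sgn(s)\,\bigl(u_0(t,s),\ldots,u_d(t,s)\bigr).
\]
This is a cycle, and by Lemma~\ref{lemma-rainbow} the injection $u\mapsto M(u)$ carries it to the chain in the statement.
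\end{proof}

\subsection{Expanding a continuous valuation}
An \emph{ultrametric abelian group} is an abelian group with a translation-invariant ultrametric. If it is complete, then any countable family that tends to zero can be summed, with arbitrary reordering and grouping.

\begin{definition}[Continuity]
A simple valuation $\varphi$ with values in an ultrametric abelian group is \emph{continuous} if $\varphi(x)\to0$ as $|\det x|\to0$, uniformly in $x\in E^{d+1}$.
\end{definition}

\begin{definition}[Realisations]
A \emph{realisation} is an augmentation-preserving chain map $\beta$ from the simplicial chains of $\cB$ to $C_\ast(E)$, for which there is a nonzero $\lambda\in\cO$ such that
\begin{equation}\label{eq-carrier}
	\beta(\sigma)\in C_\ast(E\cap\lambda^{-1}M_\sigma)\qquad\text{for every face }\sigma.
\end{equation}
\end{definition}

\begin{theorem}\label{theorem-expansion}
Let $\varphi$ be a continuous simple valuation with values in a complete ultrametric abelian group, and let $\beta$ be a realisation. Then for every polytope $P$ over $K$ we have a convergent expansion
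\[
	\varphi(P)=\sum_C\deg_C(P)\,\varphi(\beta C).
\]
\end{theorem}

\begin{proof}
Both sides are additive, so we may replace $P$ by a tuple $x$ that is not flat. Let $\Sigma\subseteq\cB$ consist of the chambers $C(t,s)$ and their faces. By~\eqref{eq-size}, $\size(M_\sigma)$ tends to zero as $\sigma$ ranges over $\Sigma$. Continuity and the ultrametric inequality therefore give the following.
\begin{itemize}
\item[$(\ast)$] If $y_\sigma\in C_d(E\cap\lambda^{-1}M_\sigma)$ for each $\sigma\in\Sigma$, then $\varphi(y_\sigma)\to0$.
\end{itemize}
In particular the series converges.

Next we show that its sum is unchanged if $\beta$ is replaced by any other augmentation-preserving chain map $\beta'$ that is defined on $\Sigma$ and satisfies~\eqref{eq-carrier} there. The complexes $C_\ast(E\cap\lambda^{-1}M_\sigma)$ are acyclic, and they increase with $\sigma$. By the acyclic carrier theorem~\cite[\S13]{Munkres} we have $\beta-\beta'=\partial H+H\partial$ on $\Sigma$, where $H$ also satisfies~\eqref{eq-carrier}. Since $\varphi$ vanishes on boundaries, the two sums differ by
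\[
	\sum_C\deg_C(x)\,\varphi(H\partial C).
\]
By $(\ast)$ we may regroup this series according to the $(d-1)$-dimensional faces $\tau$ of $\Sigma$. The coefficient of each $\varphi(H\tau)$ is then zero by Lemma~\ref{lemma-cycle}.

Finally, let $\beta'$ be induced by the map on vertices that sends $M(u)$ to $x_i$, where $i$ is the largest index with $u_i=0$. This satisfies~\eqref{eq-carrier} because $x_i\in M(u)$. If $t_i>0$ for some $i$, then $\beta'C(t,s)$ omits $x_i$, so it has a repeated entry and is flat. If $t=0$, then the $j$th entry of $\beta'C(t,s)$ has index $\max(s(0),\ldots,s(j))$. These indices are distinct only when $s$ is the identity, and then the tuple is $x$. So the sum for $\beta'$ is $\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Choose a point of $M\cap E$ for each admissible lattice $M$. This map on vertices induces a realisation $\beta$ with $\lambda=1$, and we take $a_C=\varphi(\beta C)$.
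\end{proof}

\section{Symmetric polytopes}\label{section-symmetry}

To prove Theorem~A we will build an equivariant realisation by averaging over stabilisers. We first bound the denominators that this creates. Put $\kappa=p^{1/(p-1)}$, so that $|\zeta-1|=\kappa^{-1}$ for every primitive $p$th root of unity $\zeta$. For a finite subgroup $H\subseteq GL(W)$, let
\[
	e_H=\frac1{\#H}\sum_{g\in H}g
\]
be the idempotent that projects onto the fixed space $W^H$.

\begin{lemma}[The cost of averaging]\label{lemma-averaging}
Let $H_0\supseteq\cdots\supseteq H_r$ be finite $p$-subgroups of $GL(W)$. Let $N_0\subseteq\cdots\subseteq N_r$ be lattices in $W$ such that $H_j$ preserves $N_j$ for each $j$. Then
\[
	\size\Bigl(N_r+\sum_j e_{H_j}N_j\Bigr)\leqslant\kappa^{\,d+1-\dim W^{H_0}}\size(N_r).
\]
\end{lemma}

\begin{proof}
A proper subgroup of a finite $p$-group is normal of index $p$ in some larger subgroup. So after each pair $(H_j,N_j)$ we may insert further pairs $(H,N_j)$ with $H\subseteq H_j$, and thereby assume that $H_r=1$ and that each $H_{j+1}$ is normal of index $1$ or $p$ in $H_j$. This does not decrease the left side or change the right side.

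Write $e_j=e_{H_j}$, and put
\[
	\Lambda_j=\sum_{i\geqslant j}e_iN_i,\qquad n_j=\dim W^{H_{j+1}}-\dim W^{H_j}.
\]
Since $\Lambda_r=N_r$, it suffices to prove that $\size(\Lambda_j)\leqslant\kappa^{n_j}\size(\Lambda_{j+1})$. If $H_j=H_{j+1}$ then $\Lambda_j=\Lambda_{j+1}$. Otherwise choose $g\in H_j\setminus H_{j+1}$, and put
\[
	M'=e_{j+1}N_j\subseteq\Lambda_{j+1},\qquad M''=(1-e_j)M'.
\]
Both modules are preserved by $g$, because $H_{j+1}$ is normal in $H_j$. Since $e_jN_j=e_jM'$, we have $\Lambda_j=\Lambda_{j+1}+M''$. Moreover
\[
	(g-1)M''=(g-1)M'\subseteq\Lambda_{j+1}.
\]
Thus $\Lambda_j/\Lambda_{j+1}$ is a quotient of $M''/(g-1)M''$.

Now $M''$ is a lattice in the $n_j$-dimensional space $(1-e_j)W^{H_{j+1}}$. On this space $g^p=1$ and $g$ fixes no nonzero vector, so its eigenvalues are primitive $p$th roots of unity. The determinant of $g-1$ on $M''$ therefore has absolute value $\kappa^{-n_j}$. Equivalently, the length $l$ of the $\cO$-module $M''/(g-1)M''$ satisfies $|\varpi|^{-l}=\kappa^{n_j}$. Hence $\size(\Lambda_j)/\size(\Lambda_{j+1})\leqslant|\varpi|^{-l}=\kappa^{n_j}$.
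\end{proof}

A group $G$ of affine transformations of $E$ acts on $\cB$. We write $G_\sigma$ for the stabiliser of a face $\sigma$.

\begin{proposition}[An equivariant realisation]\label{prop-equivariant}
Let $G$ be a finite $p$-group of affine transformations of $E$. Then there is a realisation $\beta$ for which the numbers $\omega(C)=\det(\beta C)$ have the following properties:
\begin{enumerate}
\item $\omega(gC)=\det(g)\,\omega(C)$ for all $g\in G$.
\item $\omega(C)=0$ if $G_C\neq1$.
\item $|\omega(C)|\leqslant\kappa^d\size(M_C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The action preserves inclusions of lattices, so $G_\sigma$ fixes every member of $\sigma$. Consequently $\tau\subseteq\sigma$ implies that $G_\tau\supseteq G_\sigma$ and $M_\tau\subseteq M_\sigma$.

For one face $\sigma$ in each orbit, choose $a\in M_\sigma\cap E$ and put $b(\sigma)=e_{G_\sigma}a$. This point is fixed by $G_\sigma$, so we can extend $b$ to all faces by $b(g\sigma)=gb(\sigma)$. For every face we then have
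\[
	b(\sigma)\in E\cap e_{G_\sigma}M_\sigma\subseteq E\cap(\#G)^{-1}M_\sigma.
\]
Let $\beta$ be barycentric subdivision followed by $b$. Explicitly, for a face $\sigma=(M_0,\ldots,M_k)$,
\[
	\beta(\sigma)=\sum_\pi\sgn(\pi)\,\bigl(b(\sigma^\pi_0),\ldots,b(\sigma^\pi_k)\bigr),
\]
where $\pi$ runs over the permutations of $\{0,\ldots,k\}$ and $\sigma_j^\pi$ is the face with members $M_{\pi(0)},\ldots,M_{\pi(j)}$. This is a realisation with $\lambda=\#G$, and it is equivariant, which gives~(1).

All the points that occur in $\beta C$ are fixed by $G_C$. If $G_C\neq1$ they lie in a proper subspace of $W$, which gives~(2).

For~(3), fix $\pi$ and apply Lemma~\ref{lemma-averaging} to the stabilisers $H_j$ and the largest members $N_j$ of the faces $C_j^\pi$. We have $b(C_j^\pi)\in e_{H_j}N_j$ and $N_d=M_C$. Also $\dim W^{H_0}\geqslant1$, since $H_0$ fixes the nonzero vector $b(C_0^\pi)$. So every term of $\omega(C)$ has absolute value at most $\kappa^d\size(M_C)$.
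\end{proof}

\begin{proof}[Proof of Theorem~A]
We treat one prime $p$ at a time, and replace $G$ by a Sylow $p$-subgroup. Normalise the equidissection, choosing $K$ so that the elements of $G$ are defined over $K$. The valuation $\det$, with values in the completion of $K$, is continuous. So Theorem~\ref{theorem-expansion} and Proposition~\ref{prop-equivariant} give
\begin{equation}\label{eq-m}
	m=\sum_C\deg_C(P)\,\omega(C).
\end{equation}

If $\deg_C(P)\neq0$, then some simplex of the equidissection is rainbow for $C$. Lemma~\ref{lemma-rainbow} and~\eqref{eq-size} then show that $\size(M_C)\leqslant1$. Every term of~\eqref{eq-m} therefore has absolute value at most $\kappa^d$.

Let $g\in G$, so that $\det(g)=\pm1$. It carries our dissection to another dissection of $P$, multiplying orientations by $\det(g)$, and $\ell_{gC}(gv)=\ell_C(v)$ for all $v\in E$. Since degrees do not depend on the dissection, we obtain $\deg_{gC}(P)=\det(g)\deg_C(P)$. The terms of~\eqref{eq-m} are therefore constant on $G$-orbits, and they vanish on orbits that are not free. Grouping them by orbits gives
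\[
	|m/\#G|\leqslant\kappa^d=p^{d/(p-1)}.
\]
The left side is an integer power of $p$, so it is at most $p^{\lfloor d/(p-1)\rfloor}$. Hence $\#G$ divides $p^{\lfloor d/(p-1)\rfloor}m$.
\end{proof}

\section{Polytopes as difference operators}\label{section-differences}

We now prove Theorem~B(1) and Theorem~C. For the first we treat a simplex as a divided difference, and for the second we treat a box as an iterated difference. We return to regarding $E$ as the vector space $K^d$.

\subsection{Divided differences}
Let $\xi_1,\ldots,\xi_d$ be indeterminates, and write $\xi(v)=\sum_i\xi_iv_i$. For a $d$-simplex $S$ with vertices $x_0,\ldots,x_d$, define \emph{weights} in $\bbR(\xi_1,\ldots,\xi_d)$ by
\[
	w(S,x_i)=\frac{d!\vol(S)}{\prod_{j\neq i}\xi(x_i-x_j)},
\]
and put $w(S,v)=0$ if $v$ is not a vertex. By Lagrange interpolation,
\begin{equation}\label{eq-divided}
	\sum_vw(S,v)=0\qquad\text{and}\qquad\sum_vw(S,v)\,q(\xi(v))=d!\vol(S)
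\end{equation}
for every monic polynomial $q$ of degree $d$ with coefficients in $\bbR(\xi_1,\ldots,\xi_d)$. Given a dissection of $P$, let $w(P,v)$ be the sum of the $w(S,v)$ over its simplices.

\begin{lemma}\label{lemma-weights}
The weights $w(P,v)$ do not depend on the dissection, and
\[
	w(-P,-v)=(-1)^dw(P,v).
\]
\end{lemma}

\begin{proof}
The Hermite--Genocchi formula for divided differences~\cite{deBoor}, applied to the exponential function, states that
\[
	\int_Se^{\xi(y)}\,dy=\sum_vw(S,v)\,e^{\xi(v)}
\]
for generic real $\xi$. Summing, we obtain the same formula for $P$. The functions $e^{\xi(v)}$ are linearly independent over the rational functions of $\xi$, as one sees from their growth along a generic ray. This proves the first claim. The second is clear for simplices, and follows in general by reflecting a dissection.
\end{proof}

The sum $\sum_vw(P,v)f(v)$ makes sense for any function $f$. The next result identifies it, modulo the maximal ideal, when $f$ is given by a different polynomial on each unit ball. Give $K(\xi_1,\ldots,\xi_d)$ the Gauss norm, so that for $v\in K^d$ we have $|\xi(v)|=\|v\|:=\max_i|v_i|$. For a simplex $S$ with vertices in $K^d$, let $L(S)$ be the $\cO$-span of its edge vectors.

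\begin{proposition}\label{prop-local}
Consider a normalised equidissection of $P$. Let $L=\cO^d$, and let $m_L$ be the number of its simplices with $L(S)=L$. For each coset $Q$ of $L$ in $K^d$ choose points $c_1^Q,\ldots,c_d^Q\in Q$, and define
\[
	f(v)=\prod_{k=1}^d\xi(v-c_k^Q)\qquad\text{for }v\in Q.
\]
Then $|w(P,v)|\leqslant1$ and $|f(v)|\leqslant1$ for all $v\in K^d$, and
\[
	\Bigl|\,m_L-\sum_vw(P,v)f(v)\Bigr|<1.
\]
\end{proposition}

\begin{proof}
It is clear that $|f(v)|\leqslant1$, and that $|f(v)-f(v')|<1$ whenever $\|v-v'\|<1$. Let $S$ be a simplex of the equidissection, with vertices $x_0,\ldots,x_d$. For each $i$ we have
\begin{equation}\label{eq-hadamard}
	1=|\det x|\leqslant\prod_{j\neq i}\|x_j-x_i\|,
\end{equation}
so $|w(S,x_i)|\leqslant1$. Call $x_i$ \emph{tight} if equality holds. If $L(S)=L$, then all the vertices lie in one coset of $L$, and $\sum_vw(S,v)f(v)=1$ by~\eqref{eq-divided}. It remains to show that this sum has absolute value less than $1$ when $L(S)\neq L$.

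We claim that in this case any two tight vertices are at distance less than $1$. Suppose instead that $x_0$ and $x_1$ are tight and that $\|x_1-x_0\|\geqslant1$. If $\|x_j-x_0\|<1$ for some $j\geqslant2$, then $\|x_j-x_0\|<\|x_j-x_1\|$. In the determinant of the edge vectors at $x_1$ we may replace $x_j-x_1$ by $x_j-x_0$, and so~\eqref{eq-hadamard} is strict for $i=1$, a contradiction. Thus all the edge vectors at $x_0$ have norm at least $1$. Since $x_0$ is tight, they have norm exactly $1$. Their determinant is a unit, so they form a basis of $L$, contrary to our assumption. This proves the claim.

Let $v_0$ be a tight vertex if there is one, and any vertex otherwise. By~\eqref{eq-divided},
\[
	\sum_vw(S,v)f(v)=\sum_vw(S,v)\bigl(f(v)-f(v_0)\bigr).
\]
In each term on the right, both factors have absolute value at most $1$. The inequality is strict for the first factor if $v$ is not tight, and for the second if $v$ is tight.
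\end{proof}

\begin{proof}[Proof of Theorem~B(1)]
Take $p=2$, move the centre of $P$ to the origin, and normalise the equidissection. We show that each lattice $L$ occurs as $L(S)$ for an even number of simplices $S$. If $L$ occurs at all, then it has a basis of determinant $1$. After a linear change of coordinates of determinant $1$, we may therefore assume that $L=\cO^d$.

Choose the points $c_k^Q$ as follows. For $Q=L$, take them all to be $0$. For each pair of cosets $Q\neq-Q$, choose the $c_k^Q$ freely and put $c_k^{-Q}=-c_k^Q$. For each remaining coset $Q=-Q$, pick $c\in Q$, and take $d/2$ of the points to be $c$ and the other $d/2$ to be $-c$.

Since $d$ is even, the resulting function satisfies $f(-v)=f(v)$, and also $f(0)=0$. By Lemma~\ref{lemma-weights} we have $w(P,-v)=w(P,v)$. So the nonzero terms of $\sum_vw(P,v)f(v)$ come in equal pairs, and the sum has absolute value at most $|2|$. Proposition~\ref{prop-local} now gives $|m_L|<1$, which means that $m_L$ is even.
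\end{proof}

\subsection{Iterated differences}
Let $P$ be as in Theorem~C, and cut it along a grid into boxes with disjoint interiors. Fix a prime $p$ and normalise the equidissection, choosing $K$ to contain the finite set $Y$ of all coordinates of vertices of these boxes.

Write $(\Delta_uF)(v)=F(v+u)-F(v)$. For one of our boxes $R=\prod_j[a_j,b_j]$ and a function $F\colon Y^d\to K$, put
\[
	\langle R,F\rangle=\bigl(\Delta_{(b_1-a_1)e_1}\cdots\Delta_{(b_d-a_d)e_d}F\bigr)(a_1,\ldots,a_d),
\]
and let $\langle P,F\rangle=\sum_R\langle R,F\rangle$. For a product $F=f_1\otimes\cdots\otimes f_d$ of functions of the separate coordinates, we have
\begin{equation}\label{eq-product}
	\langle R,F\rangle=\prod_j\bigl(f_j(b_j)-f_j(a_j)\bigr).
\end{equation}

\begin{lemma}\label{lemma-balls}
Let $B=B_1\times\cdots\times B_d$, where $B_j=\{y\in K:|y-c_j|\leqslant r_j\}$ for some $c_j\in K$ and positive real numbers $r_j$ with $r_1\cdots r_d\geqslant1$. Then $\langle P,\mathbf 1_B\rangle=0$.
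\end{lemma}

\begin{proof}
Put $\ell(v)=0$ for $v\in B$. For $v\notin B$, let $\ell(v)$ be the least $j$ that maximises $|v_j-c_j|/r_j$. Suppose that $\ell(x_i)=i$ for $i=0,\ldots,d$. For $i\geqslant1$, let $\rho_i>1$ be the maximum just mentioned for the point $x_i$, and let $y_{ij}$ be the $j$th coordinate of $x_i-x_0$. Then $|y_{ij}|\leqslant\rho_ir_j$, with equality for $j=i$ and strict inequality for $j<i$. The diagonal term of the determinant therefore dominates the others, and $|\det x|=\prod_i\rho_ir_i>1$. It follows that $\varepsilon_\ell$ is a simple valuation and that no simplex of the equidissection is rainbow. Hence $\varepsilon_\ell(P)=0$.

It now suffices to show that $\varepsilon_\ell(R)=(-1)^d\langle R,\mathbf 1_B\rangle$ for each box $R$. If $a_j$ and $b_j$ both lie in $B_j$, then no vertex of $R$ has colour $j$. If neither does, then no vertex has colour $0$. In these cases both sides vanish.

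Otherwise exactly one vertex $o$ of $R$ lies in $B$. Let $o'$ be the opposite vertex, and dissect $R$ into the $d!$ simplices spanned by the shortest edge paths from $o$ to $o'$. Rank the coordinates by the value of $|o'_j-c_j|/r_j$, with the smaller index ranking higher in a tie. Along a path, the colour of each vertex after $o$ is the highest-ranking coordinate changed so far. So exactly one path is rainbow, namely the one that changes the coordinates in increasing order of rank. The sign of this ordering enters both its colour permutation and its orientation. Its contribution is therefore
\[
	\prod_j\sgn(o'_j-o_j)=\prod_j\bigl(\mathbf 1_{B_j}(a_j)-\mathbf 1_{B_j}(b_j)\bigr),
\]
which equals $(-1)^d\langle R,\mathbf 1_B\rangle$ by~\eqref{eq-product}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Fix a real number $q>1$. For $k\in\bbZ$, the condition $|y-y'|\leqslant q^k$ is an equivalence relation on $Y$. Let $\pi_k\colon Y\to Y$ send each class to one of its members. Then $\pi_k$ is the identity for $k\ll0$, and we may take it to be one fixed constant map for $k\gg0$.

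Put $D_k=\pi_k-\pi_{k+1}$. This function is constant on balls of radius $q^k$, it satisfies $|D_k|\leqslant q^{k+1}$, and it is zero for all but finitely many $k$. The sum $\sum_kD_k$ differs from the identity by a constant, so~\eqref{eq-product} gives
\[
	\frac m{d!}=\vol(P)=\sum_{k_1,\ldots,k_d}\langle P,D_{k_1}\otimes\cdots\otimes D_{k_d}\rangle.
\]
If $k_1+\cdots+k_d\geqslant0$, then $D_{k_1}\otimes\cdots\otimes D_{k_d}$ is a linear combination of functions $\mathbf 1_B$ as in Lemma~\ref{lemma-balls}, and the corresponding term vanishes. Every other term has absolute value at most $q^{d-1}$. Letting $q\to1$, we find that $|m/d!|\leqslant1$. This holds for every prime $p$, so $m/d!$ is an integer.
\end{proof}

\section{Central symmetry in odd dimensions}\label{section-odd}

It remains to construct the examples for Theorem~B(2). For $d=1$ an interval will do, so let $d\geqslant3$ be odd. Write $\bbZ_{(2)}$ for the ring of rationals with odd denominator.

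Let $P$ be the convex hull of $\pm e_1,\ldots,\pm e_d$ and $\pm a$, where
\[
	a=\frac2{2d-1}(e_1+\cdots+e_d).
\]
The point $a$ lies beyond the facet $\sum_iy_i=1$ of the cross-polytope and strictly beneath all its other facets, because $2(d-2)<2d-1<2d$. So $P$ is the simplicial convex polytope obtained by attaching simplices to two opposite facets of the cross-polytope. It is centrally symmetric, and
\begin{equation}\label{eq-example}
	d!\vol(P)=2^d+\frac2{2d-1}.
\end{equation}

\begin{proposition}\label{prop-even}
The polytope $P$ has a dissection in which every simplex $S$ satisfies $d!\vol(S)\in2\bbZ_{(2)}$.
\end{proposition}

\begin{proof}
Give $\pm e_i$ the colour $i$, and give $\pm a$ the colour $0$. All the vertices lie in $\bbZ_{(2)}^d$, and vertices of the same colour are congruent modulo $2$. Let $D$ be the $d$-simplex whose vertices are the colours. The colouring defines a simplicial map $c\colon\partial P\to\partial D$ between $(d-1)$-spheres, with $c(-y)=c(y)$. The antipodal map of $\partial P$ has degree $(-1)^d=-1$, so $c$ has degree zero. By Hopf's theorem a map of degree zero between spheres of the same dimension is null-homotopic. Thus $c$ extends to a continuous map $c\colon P\to\partial D$.

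Choose a triangulation of $P$ fine enough that $c$ has a simplicial approximation $c'\colon P\to\partial D$~\cite[\S16]{Munkres}. Let $y$ be a vertex of this triangulation, and let $F$ be the smallest face of $P$ that contains it, allowing $F=P$. Then $c'(y)$ is the colour of some vertex $u$ of $F$. This is trivial for $F=P$, and otherwise it holds because $c'(y)$ is a vertex of the smallest face of $D$ containing $c(y)$. The points
\[
	u+\sum_{u'}2q_{u'}(u'-u),\qquad q_{u'}\in\bbZ_{(2)},
\]
where $u'$ runs over the vertices of $F$, are dense in the affine hull of $F$. So we can move $y$ an arbitrarily small distance within $F$, to a point of $\bbZ_{(2)}^d$ that is congruent to $u$ modulo $2$.

Do this for every vertex $y$, and extend affinely over each simplex to obtain a map $P\to P$. It sends each face of $P$ into itself, so it has degree one. If the displacements are small enough, it also preserves the orientation of every $d$-simplex. Almost every point of $P$ is then covered exactly once, so the moved simplices form a dissection of $P$.

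Since $c'$ takes values in $\partial D$, every $d$-simplex has two vertices with the same image under $c'$. After the move these two vertices are congruent modulo $2$, so the determinant of the simplex lies in $2\bbZ_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~B(2)]
Let $S_1,\ldots,S_k$ be the dissection given by Proposition~\ref{prop-even}. Write $d!\vol(S_j)=2n_j/N$, where the $n_j$ are positive integers and $N$ is odd. By dividing one of its edges into equal parts, cut each $S_j$ into $n_j$ simplices of equal volume. The result is an equidissection of $P$, and by~\eqref{eq-example} it has
\[
	m=\sum_jn_j=N\,\frac{2^{d-1}(2d-1)+1}{2d-1}
\]
simplices. This integer is a quotient of odd integers, so it is odd.
\end{proof}

\end{document}
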